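\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Short proofs of the Schnol theorem and of related spectral
properties of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuchment's Schnol type theorem says that a generalized eigenfunction of
subexponential growth on a quantum graph produces a point of the spectrum.
We give a short proof, valid for all self-adjoint vertex conditions and
unbounded degrees. The eigenfunction is damped rather than truncated, which
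reduces the theorem to an inequality on a single edge.

Short proofs are also given for the other two results of the same paper, on
gaps opened by decorations and on compactly supported eigenfunctions of
periodic graphs. The gap theorem turns out to hold on an infinite graph
exactly when the degrees are bounded.
\end{abstract}

\section{Introduction}

A quantum graph is a network of intervals carrying a differential operator;
see \cite{BK,KuI} for the theory and its physical origins. In \cite{KuII},
Kuchment established three general facts about the spectra of such operators.
The first, which is our main subject, is a graph version of Schnol's theorem
\cite{Schnol,CFKS}: if $H\phi=\lambda\phi$ has a non-zero solution of
subexponential growth, then $\lambda\in\sigma(H)$.

The proof in \cite{KuII} exhausts the graph by compact subgraphs, selects
radii at which the mass of $\phi$ grows slowly, cuts $\phi$ off there, and
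compares the error with the mass in a shell by means of Schauder estimates.
Boutet de Monvel, Lenz and Stollmann \cite{BLS} follow this plan for Dirichlet
forms, which cover Kirchhoff and $\delta$ conditions, using a Caccioppoli
inequality and a form version of Weyl's criterion. For further developments
of the cut-off method, see \cite{BD,FLW,HK}.

We multiply $\phi$ by the number $e^{-\eps\rho(v)}$ near each vertex $v$,
where $\rho$ is the distance to a root, and interpolate along the edges. The
resulting function $u$ satisfies $\|(H-\lambda)u\|\le C\eps\|u\|$ for small
$\eps$ \emph{on each edge separately}. No exhaustion, choice of radii, shells
or elliptic estimates are needed. The growth hypothesis serves only to make
$u$ square integrable.

The ingredients have precedents. Multipliers that are constant near the
vertices are taken from \cite{KuII}. Exponential weights are classical: see
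Combes and Thomas \cite{CT}, and Brooks \cite{Brooks}, who used them as test
functions to relate volume growth to the spectrum. On quantum graphs they
have been used to prove decay of eigenfunctions \cite{AP,HM}. We have not
found the argument below in the literature on Schnol's theorem.

Section \ref{S:graphs} fixes notation, and Section \ref{S:Schnol} proves the
Schnol theorem. Sections \ref{S:gaps} and \ref{S:bound} treat the other two
results of \cite{KuII}. Section \ref{S:Schnol} does not depend on them, and
no result of \cite{KuII} is used anywhere.

\section{Quantum graphs}\label{S:graphs}

Throughout, $\GG$ is a connected graph with at most countably many vertices,
each of finite degree $d_v$. Loops and multiple edges may occur. An edge $e$
is a copy of an interval $[0,l_e]$, and, as in \cite{KuII}, we require
\begin{equation}\label{E:A}
0<l_0\le l_e\le L<\infty\quad\text{for all edges } e.
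\end{equation}
Let $\rho(x)$ be the distance from $x\in\GG$ to a fixed root vertex, and let
$B_r=\{x:\rho(x)\le r\}$. We write $\|\cdot\|_e$ for the norm of $L^2(e)$.

A {\bf vertex condition} at $v$ is a homogeneous linear system for the $d_v$
boundary values and the $d_v$ outgoing derivatives of a function at $v$. For
example, the {\bf Neumann} (Kirchhoff) condition asks for continuity at $v$
and for the outgoing derivatives to have sum zero. Given a condition at each
vertex, the {\bf Hamiltonian} $H$ is the operator $-d^2/dx^2$ in $L^2(\GG)$
whose domain $D(H)$ consists of the functions $u$ that satisfy these
conditions and have $\sum_e\|u\|^2_{H^2(e)}<\infty$. The conditions are
called {\bf self-adjoint} when $H$ is; see \cite{BK,KuI} for their
description.

A {\bf generalized eigenfunction} for $\lambda$ is a function
$\phi\not\equiv0$ that belongs to $H^2(e)$ and solves $-\phi''=\lambda\phi$
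on each edge $e$, and satisfies all the vertex conditions.

\section{Schnol and Bloch theorems}\label{S:Schnol}

Here is \cite[Theorem 2]{KuII}. The degrees need not be bounded, and the
vertex conditions may vary from vertex to vertex.

\begin{theorem}\label{T:Schnol}
Let $\GG$ satisfy \eqref{E:A} and carry any self-adjoint vertex conditions.
Let $\phi$ be a generalized eigenfunction for $\lambda\in\RR$ such that, for
every $\eps>0$,
\begin{equation}\label{E:growth}
\int_{B_r}|\phi|^2\,dx\le C_\eps e^{\eps r}\qquad(r>0).
\end{equation}
Then $\lambda\in\sigma(H)$.
\end{theorem}

\begin{proof}
The solutions of $-y''=\lambda y$ on $\RR$ form a two-dimensional space, on
which $\|y\|_{L^2(0,l_0)}$ is a norm. Hence
$\|y'\|_{L^2(0,L)}\le K\|y\|_{L^2(0,l_0)}$ for some constant $K$, and so
\begin{equation}\label{E:K}
\|\phi'\|_e\le K\|\phi\|_e\quad\text{on every edge.}
\end{equation}
Fix a smooth $\theta:[0,\infty)\to[0,1]$ equal to $0$ near $0$ and to $1$ on
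$[l_0/2,\infty)$, and put $M=2K\max|\theta'|+\max|\theta''|$.

Let $\eps>0$ and $c_v=e^{-\eps\rho(v)}$. Name the ends $a,b$ of an edge $e$
so that $c_a\le c_b$; then $c_b\le e^{\eps L}c_a$. With $x$ measured from
$a$, define
\[
u=\bigl(c_a+(c_b-c_a)\theta\bigr)\phi\quad\text{on } e.
\]
Near each vertex $v$ we have $u=c_v\phi$, so $u$ satisfies the vertex
conditions. By \eqref{E:K} and the equation,
$\|u\|_{H^2(e)}\le Cc_a\|\phi\|_e\le Ce^{\eps L}\|e^{-\eps\rho}\phi\|_e$
with $C$ independent of $e$. By \eqref{E:growth},
\[
\int_\GG e^{-2\eps\rho}|\phi|^2\,dx\le
\sum_{n\ge1}e^{-2\eps(n-1)}C_\eps e^{\eps n}<\infty .
\]
Thus $u\in D(H)$, and $u\neq0$.

On $e$ we have $u''+\lambda u=(c_b-c_a)(2\theta'\phi'+\theta''\phi)$ and
$|u|\ge c_a|\phi|$. Therefore
\begin{equation}\label{E:edge}
\|(H-\lambda)u\|_e\le(e^{\eps L}-1)\,c_a\,M\|\phi\|_e
\le M(e^{\eps L}-1)\|u\|_e .
\end{equation}
Squaring and summing over the edges gives
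$\|(H-\lambda)u\|\le M(e^{\eps L}-1)\|u\|$. As $H$ is self-adjoint,
\begin{equation}\label{E:dist}
\dist(\lambda,\sigma(H))\le M(e^{\eps L}-1).
\end{equation}
Now let $\eps\to0$.
\end{proof}

The Bloch type theorem of \cite{KuII} is a special case.

\begin{corollary}
Let $\GG$ and $H$ be as above, and let the volume of $B_r$ grow
subexponentially. Then every real $\lambda$ with a bounded generalized
eigenfunction lies in $\sigma(H)$.
\end{corollary}

\begin{remark}\rm
The three extensions announced without proof in \cite[Remark 4]{KuII} can be
obtained in the same way.
\begin{enumerate}
\item If \eqref{E:growth} is known for just one $\eps$, the proof still gives
\eqref{E:dist} for that $\eps$. The constant $M$ depends only on $\lambda$,
$l_0$ and $L$.

\item Let $H=-d^2/dx^2+q$, with $q\ge q_0>-\infty$ integrable on each edge,
be self-adjoint on the maximal domain. This consists of the $u\in L^2(\GG)$
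with $u,u'$ absolutely continuous on the edges, $-u''+qu\in L^2(\GG)$, and
the vertex conditions satisfied. The formula for $(H-\lambda)u$ is unchanged,
so we need only a bound for $\theta'\phi'$. Multiplying
$\frac12(|\phi|^2)''=|\phi'|^2+(q-\lambda)|\phi|^2$ by $\theta'^2$ and
integrating by parts gives the familiar inequality
\[
\int_e\theta'^2|\phi'|^2\,dx\le
\int_e\Bigl(\tfrac12(\theta'^2)''+(\lambda-q_0)\theta'^2\Bigr)|\phi|^2\,dx .
\]
So \eqref{E:edge} holds with another $M$. Since $u\in L^2(\GG)$, it shows
that $u\in D(H)$, and \eqref{E:dist} follows.

\item On a combinatorial graph, let $A$ be a self-adjoint matrix with
$A_{vw}=0$ when $v,w$ are more than $R$ apart, and with
$\sum_w|A_{vw}|\le S$. If $A\phi=\lambda\phi$ and
$u=e^{-\eps\rho}\phi\in l^2$, then
\[
((A-\lambda)u)(v)=\sum_wA_{vw}\bigl(1-e^{\eps(\rho(w)-\rho(v))}\bigr)u(w).
\]
Schur's test gives $\|(A-\lambda)u\|\le S(e^{\eps R}-1)\|u\|$.
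\end{enumerate}
\end{remark}

\section{Gaps opened by decorations}\label{S:gaps}

Schenker and Aizenman \cite{SA} opened spectral gaps by attaching a fixed
finite graph to every vertex of a combinatorial graph. The quantum version,
\cite[Theorem 5]{KuII}, is proved there for finite graphs, through the pole
of a Dirichlet-to-Neumann function; see also \cite{DKO}. We instead solve the
inhomogeneous equation at the resonant energy itself, which works for
infinite graphs too.

Let $\GG_0$ satisfy \eqref{E:A}, and let $\sigma_D$ be the closure of the set
of Dirichlet eigenvalues of its edges. Let $\GG_1$ be a finite graph with a
root $v_1$ and self-adjoint conditions at its other vertices. Let $H_1$ be
its Hamiltonian with the Dirichlet condition at $v_1$. Form $\GG$ by gluing
a copy of $\GG_1$, by its root, to each vertex of $\GG_0$, and impose the
Neumann condition at the gluing points. The resulting Hamiltonian $H$ is
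self-adjoint \cite{KuI}.

\begin{theorem}\label{T:gaps}
Let $\lambda_0\notin\sigma_D$ be a simple eigenvalue of $H_1$, and suppose
that the outgoing derivatives at $v_1$ of its eigenfunction $\psi$ have sum
$\Psi\ne0$. If the degrees of $\GG_0$ are bounded, a whole neighborhood of
$\lambda_0$ is disjoint from $\sigma(H)$. Otherwise $\lambda_0$ is a
non-isolated point of $\sigma(H)$.
\end{theorem}

Thus the assertion of \cite{KuII}, that a punctured neighborhood of
$\lambda_0$ is free of spectrum, requires bounded degrees.

\begin{proof}
As in \cite{KuII}, take a smooth $\chi$ on $\GG_1$ equal to $1$ near $v_1$
and to $0$ near the other vertices. For $g=-\chi''-\lambda_0\chi$, Green's
formula gives $\langle g,\psi\rangle=-\overline\Psi\ne0$. Since $H_1$ has
compact resolvent, the range of $H_1-\lambda_0$ is $\psi^\perp$, and it is
complemented by $\CC g$.

Given $f\in L^2(\GG)$, we solve $-u''-\lambda_0u=f$ in three steps. Below,
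$f_v$ is the restriction of $f$ to the decoration at $v$, and $C$ does not
depend on $f$, $v$ or $e$.
\begin{enumerate}
\item Write $f_v=a_vg+(H_1-\lambda_0)h_v$, with $h_v\in D(H_1)$ and
$|a_v|+\|h_v\|_{H^2}\le C\|f_v\|$.
\item On each edge $e$ of $\GG_0$, with ends $v,w$, solve the equation with
boundary values $a_v,a_w$. By \eqref{E:A} and $\dist(\lambda_0,\sigma_D)>0$,
the solution exists and $\|u\|_{H^2(e)}\le C(\|f\|_e+|a_v|+|a_w|)$.
\item On the decoration at $v$, put $u=a_v\chi+h_v+b_v\psi$. As $\Psi\neq0$,
one can choose $b_v$ so that the Neumann condition holds at $v$. Then
$|b_v|\le C\bigl(\|f_v\|+\sum\|u\|_{H^2(e)}\bigr)$, where the sum is over the
edges of $\GG_0$ at $v$.
\end{enumerate}
If the degrees are bounded, these estimates give $u\in D(H)$. So the
self-adjoint operator $H-\lambda_0$ is onto, hence boundedly invertible. The
first claim follows because the resolvent set is open.

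For any degrees, a compactly supported $f$ gives a compactly supported
$u\in D(H)$. So $H-\lambda_0$ has dense range, and $\lambda_0$ is not an
eigenvalue. Take $f=g$ on the decoration at $v$ and $f=0$ elsewhere. Then
$u(v)=1$ and $-u''=\lambda_0u$ on the edges of $\GG_0$. Solutions of this
equation obey $|y(0)|\le C\|y\|_{L^2(0,l_0)}$, so $\|u\|^2\ge d_v/C$, whereas
$\|(H-\lambda_0)u\|=\|g\|$. If the degrees are unbounded, it follows that
$\lambda_0\in\sigma(H)$. Not being an eigenvalue, it is not isolated.
\end{proof}

\section{Bound states in the periodic case}\label{S:bound}

Let $\ZZ^n$, $n\ge1$, act faithfully on $\GG$ with finitely many orbits of
vertices and edges. Such an action is free on vertices and on
edges.\footnote{If $g$ fixes a vertex, some positive multiple of $g$ fixes
pointwise a ball around it that meets every orbit. By commutativity this
multiple fixes all of $\GG$, so $g=0$. If $g$ preserves an edge, apply this
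to $2g$.} Functions on the vertices are therefore $\CC^N$-valued functions on
$\ZZ^n$. Fourier series turn finitely supported functions into Laurent
polynomials in $z\in\TT^n$. They turn a periodic difference operator of
finite order into multiplication by a matrix of Laurent polynomials.

The next statement contains \cite[Theorem 8]{KuII}, whose proof uses
generators of a polynomial module and holomorphic vector bundles. Other
proofs count dimensions, following Delyon and Souillard \cite{DS}; see
\cite{Kr,SS}. Sabri and Youssef \cite{SY} derive the existence of one
finitely supported solution from the Cayley--Hamilton theorem. We obtain
density from a generalized inverse. The passage to the field of fractions
appears in \cite{KuII}, and is standard in the theory of $L^2$-invariants
\cite{DLMSY}.

\begin{theorem}\label{T:comb}
Let $A:l^2(\ZZ^n,\CC^N)\to l^2(\ZZ^n,\CC^{N'})$ be a periodic difference
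operator of finite order. Then the finitely supported solutions of $Ay=0$ are
dense in $\ker A$. In particular, non-zero ones exist if $\ker A\ne0$.
\end{theorem}

\begin{proof}
We work with Fourier series. Over the field of rational functions, as over
any field, there is a matrix $B_0$ with $AB_0A=A$: take a right inverse of
$A$ on its range and extend it linearly. Clearing denominators gives
$ABA=pA$, where $p\neq0$ and the entries of $B$ are Laurent polynomials. Then
$Q=pI-BA$ satisfies
\[
AQ=0,\qquad Qy=py\quad\text{for } y\in\ker A .
\]
The operator $Q$ is bounded on $L^2(\TT^n,\CC^N)$ and takes Laurent
polynomials to Laurent polynomial solutions. Its range thus lies in the
closure of these solutions. Given $y\in\ker A$ and $\delta>0$, let
$y_\delta=y/p$ where $|p|>\delta$, and $y_\delta=0$ elsewhere. Then
$y_\delta\in\ker A$, and $Qy_\delta=py_\delta\to y$ in $L^2$ as $\delta\to0$,
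because $p\ne0$ almost everywhere on $\TT^n$.
\end{proof}

Since $A$ is arbitrary, we can use Cauchy data as the unknowns on a quantum
graph. The Dirichlet spectrum then needs no separate treatment. The next two
statements give \cite[Theorem 11]{KuII}.

\begin{theorem}\label{T:quant}
On a periodic quantum graph with arbitrary periodic vertex conditions, the
compactly supported eigenfunctions span a dense subspace of every eigenspace
of $H$.
\end{theorem}

\begin{proof}
Orient the edges periodically. A solution of $-u''=\lambda u$ on $e$ is
determined by $y_e=(u(0),u'(0))\in\CC^2$. Only finitely many lengths occur,
so $\|u\|_e$ and $\|u\|_{H^2(e)}$ are uniformly equivalent to $|y_e|$. The
vertex conditions become a periodic difference system $A_\lambda y=0$ of
finite order. Thus $u\mapsto y$ is an isomorphism of $\ker(H-\lambda)$ onto
$\ker A_\lambda$, under which compact support corresponds to finite support.
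Apply Theorem \ref{T:comb}.
\end{proof}

The last statement is standard (see \cite{Thomas}), and \cite{KuII} quotes it
as such. We include a proof for completeness.

\begin{proposition}
If the vertex conditions in Theorem \ref{T:quant} are self-adjoint, then $H$
has no singular continuous spectrum. The same is true of a self-adjoint
periodic difference operator $A$ of finite order.
\end{proposition}

\begin{proof}
By the Floquet decomposition \cite[Chapter 4]{BK}, $H$ is the direct integral
over $k\in[0,2\pi)^n$ of self-adjoint operators $H(k)$ with discrete spectra,
defined by quasi-periodic conditions on a fundamental domain. There are $d_v$
independent conditions at each $v$, so the matrix $A_\lambda(z)$ is square.
The eigenvalues of $H(k)$ are the zeros of the real-analytic function
$F(\lambda,k)=\det A_\lambda(e^{ik})$. In the discrete case take
$F=\det(A(e^{ik})-\lambda)$.

The set $P=\{\lambda\in\RR:F(\lambda,\cdot)\equiv0\}$ lies in $\sigma(H(0))$,
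so it is countable. It suffices to show that $H$ has zero spectral projection
on each Borel null set $S\subset\RR\setminus P$. For this it is enough that
$\sigma(H(k))\cap S=\emptyset$ for almost all $k$.

If $\lambda\in S$ and $F(\lambda,k)=0$, then $F(\lambda,\cdot)$ vanishes to
finite order at $k$. So $G=0$ and $\partial_{k_j}G\ne0$ at $(\lambda,k)$ for
some $j$, where $G$ is the real or imaginary part of some
$\partial_k^\alpha F$. By the implicit function theorem, all such points lie
on countably many smooth graphs $k_j=\gamma(\lambda,k')$, where $k'$ denotes
the other $n-1$ coordinates. Each map
$(\lambda,k')\mapsto(\gamma(\lambda,k'),k')$ is smooth, so it takes the part
of the null set $S\times\RR^{n-1}$ in its domain to a null set in $\RR^n$.
\end{proof}

\end{document}
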